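# Linear subspaces of the secant varieties of a curve: a counting proof of Voisin's theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field, embedded in $\mathbb P^N$ by the complete linear system $|L\otimes\omega_C|$, where $\deg L=m$. For an effective divisor $Z$ on $C$, write $\langle Z\rangle$ for the smallest linear subspace containing the scheme $Z$. For $d\ge1$, the secant variety $\Sigma_d$ is the union of the $\langle Z\rangle$ with $\deg Z=d$.

In answer to a question of Soulé [3], Voisin [4] showed that for $m\ge 2d+3$ these spans are the only linear subspaces of maximal dimension in $\Sigma_d$. Her proof, the only one I know of, is an induction on $d$. It describes the tangent spaces of $\Sigma_d$, computes their infinitesimal variation, passes to a linear system on $C$, and ends with a strict form of the Hopf lemma.

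The proof given here replaces all these steps by a count of points and a count of dimensions. It uses only the linear independence of divisors of degree at most $2d+2$. Consequently the assumption $g>0$ of [4] can be dropped, and the characteristic is arbitrary.

**Theorem.** *Assume $m\ge 2d+3$. Every linear subspace of dimension $\delta\ge d-1$ lying in $\Sigma_d$ is the span of an effective divisor of degree $d$. In particular $\delta=d-1$.*

From [4] we keep the starting point, namely the family $W$ of divisors whose spans cover the given subspace. Our one lemma is a version of the classical general position theorem [1, p. 109] for the projection of $C$ from that subspace, and it is proved directly. Ballico [2] combines a similar dimension count with projection and general position, for the span of a general tangent line and $d-2$ general points.

Soulé [3, §1.3 of the arXiv version] records Voisin's conjecture that $m>2d$ should suffice. Two closing remarks show that this is true of the bound $\delta\le d-1$, but false of the description of the subspaces of dimension $d-1$.

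## 2. Proof of the theorem.

If $Z$ is effective of degree less than $m$, then $H^1(L\otimes\omega_C(-Z))=0$ by Serre duality. Hence
$$\dim\langle Z\rangle=\deg Z-1\qquad\text{if }\deg Z\le 2d+2. \tag{1}$$
In particular $N\ge 2d+1$, and for $k\le 2d+2$ the map $(z_1,\dots,z_k)\mapsto\langle z_1+\dots+z_k\rangle$ is a morphism from $C^k$ to a Grassmannian.

For a linear subspace $M\ne\mathbb P^N$, let $M\cdot C$ be the scheme-theoretic intersection, viewed as an effective divisor on $C$. Thus $Z\le M\cdot C$ if and only if $\langle Z\rangle\subset M$, and
$$(M\cap M')\cdot C=\min(M\cdot C,\ M'\cdot C),$$
the minimum being taken point by point. Moreover
$$\deg (M\cdot C)\le\dim M+1\qquad\text{if }\dim M\le 2d, \tag{2}$$
since a subdivisor of $M\cdot C$ of degree $\dim M+2$ would contradict (1).

Fix any linear subspace $\Lambda\subset\mathbb P^N$ of dimension $d-1$, and put $F=\Lambda\cdot C$. By (2), $\deg F\le d$. For $0\le j\le d+1$, let $U_j\subset C^j$ be the open set of tuples $x=(x_1,\dots,x_j)$ which are independent modulo $\Lambda$, meaning that the span $\langle\Lambda,x\rangle$ has dimension $d-1+j$. It is nonempty because $C$ spans $\mathbb P^N$. For $x\in U_j$ the points $x_i$ are distinct and lie outside $\Lambda$, so we can write
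$$\langle\Lambda,x\rangle\cdot C=F+x_1+\dots+x_j+R(x),\qquad R(x)\ge0 .$$

**Lemma.** *For $0\le j\le d$, we have $R(x)=0$ on a dense open subset of $U_j$.*

*Proof.* We have $R(x)\neq0$ exactly when some $p\in C$ satisfies
$$\langle F+x_1+\dots+x_j+p\rangle\subset\langle\Lambda,x\rangle .$$
The divisor on the left has degree at most $2d+1$, so this is a closed condition on $(x,p)\in U_j\times C$. As $C$ is complete, the locus $R(x)\ne0$ is closed in the irreducible variety $U_j$.

Suppose that this locus is all of $U_j$ for some $j\le d$, and take the least such $j$. Then $j\geq1$, by the definition of $F$. Choose a general $x\in U_{d+1}$. For $I\subset\{1,\dots,d+1\}$, let $x_I$ be the corresponding subtuple, and put $M_I=\langle\Lambda,x_I\rangle$ and $R_I=R(x_I)$. Then $R_I=0$ if $|I|<j$, and $R_I\ne0$ if $|I|=j$.

Independence modulo $\Lambda$ gives $M_I\cap M_J=M_{I\cap J}$, hence $\min(M_I\cdot C,\,M_J\cdot C)=M_{I\cap J}\cdot C$. It follows that
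$$\min(R_I,R_J)=R_{I\cap J}. \tag{3}$$
Indeed, $x_i\notin M_K$ whenever $i\notin K$, so both sides have multiplicity zero at the points $x_i$ with $i\notin I\cap J$. At every other point, the same multiplicity has been subtracted from all three divisors.

By (3), the nonzero divisors $R_I$ with $|I|=j$ have pairwise disjoint supports. By (3) with $J=\{1,\dots,d+1\}$, each of them is at most $R(x)$. Since $1\le j\le d$, we get
$$\deg R(x)\ \ge\ \binom{d+1}{j}\ \ge\ d+1 .$$
So $\langle\Lambda,x\rangle$, which has dimension $2d$, cuts on $C$ a divisor of degree at least $2d+2$. This contradicts (2). ∎

Now assume $\Lambda\subset\Sigma_d$. We shall show that $\Lambda=\langle F\rangle$. The closed set
$$\{(y,z)\in\Lambda\times C^d\ :\ y\in\langle z_1+\dots+z_d\rangle\}$$
maps onto $\Lambda$, and so does one of its irreducible components $Y$. Let $W$ be the image of $Y$ in $C^d$, and let $w=\dim W\le d$. For $z\in W$, write $Z=z_1+\dots+z_d$. The fiber of $Y$ over $z$ lies in $\Lambda\cap\langle Z\rangle$ and has dimension at least $\dim Y-w\ge d-1-w$. Therefore
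$$\dim\langle\Lambda,Z\rangle=2(d-1)-\dim(\Lambda\cap\langle Z\rangle)\le d-1+w. \tag{4}$$

Choose a maximal set of factors of $C^d$ whose product is dominated by $W$. On $W$ the remaining coordinates are algebraic over these, so the set has $w$ elements. We may assume they are the first $w$ factors. By the Lemma, for general $z\in W$ the tuple $x=(z_1,\dots,z_w)$ lies in $U_w$ and satisfies $R(x)=0$.

For such $z$, the subspace $\langle\Lambda,x\rangle$ of $\langle\Lambda,Z\rangle$ has dimension $d-1+w$, so the two are equal by (4). Hence
$$Z\le \langle\Lambda,x\rangle\cdot C=F+z_1+\dots+z_w .$$
Thus $\langle Z\rangle$ lies in the span of $\langle F\rangle\subset\Lambda$ and the points $z_1,\dots,z_w$. These points are independent modulo $\Lambda$, so
$$\Lambda\cap\langle Z\rangle\subset\langle F\rangle .$$
The surjection $Y\to\Lambda$ therefore sends a dense open subset of $Y$ into $\langle F\rangle$. It follows that $\Lambda=\langle F\rangle$, and $\deg F=d$ by (1). This settles the case $\delta=d-1$.

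Finally, suppose $\Sigma_d$ contains a $\mathbb P^d$. This $\mathbb P^d$ meets $C$ in a finite set, so it has a hyperplane $\Lambda$ disjoint from $C$. Such a $\Lambda$ is not the span of a divisor, contrary to what was just proved. ∎

**Remark 1.** *If $g>0$ and $m>2d$, then $\Sigma_d$ contains no $\mathbb P^d$.* The Lemma is not needed for this. Suppose $\Lambda\subset\Sigma_d$ has dimension $d$, and define $Y$ and $W$ as above. For $z\in W$ we now have $\dim(\Lambda\cap\langle Z\rangle)\ge d-w$, so that $\dim\langle\Lambda,Z\rangle\le d-1+w$. But a general such $Z$ contains $w$ general points of $C$. Since $N=m+g-2\ge 2d\ge d+w$, these points and $\Lambda$ span a space of dimension $d+w$, a contradiction.

**Remark 2.** *For even $d$, the theorem does not extend to $m=2d+2$.* In characteristic zero, let $C$ be the double cover $\pi:C\to\mathbb P^1$ given by $u^2=f(t)$, with $f$ squarefree of degree $2g+2$ and $g\ge1$. Take $L=\pi^*\mathcal O(d+1)$. A basis of sections of $L\otimes\omega_C=\pi^*\mathcal O(d+g)$ is
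$$1,\ t,\ \dots,\ t^{d+g},\qquad u,\ ut,\ \dots,\ ut^{d-1}.$$
The vanishing of the first group defines a subspace $\Lambda\simeq\mathbb P^{d-1}$ disjoint from $C$. The chord joining $(t,u)$ to $(t,-u)$ meets $\Lambda$ at the point $(1:t:\dots:t^{d-1})$ of a rational normal curve. By Sylvester's theorem on binary forms of odd degree, a general point of $\Lambda$ lies in the span of $d/2$ general points of this curve, hence in the span of $d$ points of $C$. So $\Lambda\subset\Sigma_d$, although $\Lambda$ is not the span of a divisor.
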